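\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Classification and superposition of spatially-bounded rogue waves in the Davey-Stewartson I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most rogue waves on a two-dimensional uniform background have crests that run off to infinity, and it is of interest to know which ones do not. Yang and Yang showed that a higher-order rational solution of the Davey-Stewartson I equation with large real parameters has a spatially-bounded rogue wave if its order-index vector consists of pairs $(2n,2n+1)$ and a certain root curve is neither empty nor degenerate. In this paper, we turn this sufficient condition into a classification. We prove that the root curve is never empty. For a paired index vector, it is degenerate for at most one value of the last parameter, whatever the other parameters are, and every other value gives a bounded rogue wave. For any other index vector, the rogue wave is always unbounded. We then drop the assumption of large parameters: a solution with real parameters of any size tends to the background at spatial infinity if and only if its index vector is paired, and sufficiency holds for all complex parameters, with an explicit decay rate. Finally, we construct exact solutions with any number of rogue rings that peak at independently prescribed times.
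\end{abstract}
\maketitle

\section{Introduction}

A rogue wave is a short-lived burst of large amplitude in an otherwise calm wave field. Such bursts are known from the ocean and from optical fibers \cite{Kharif,Solli}. Their standard mathematical models are rational solutions of integrable equations, beginning with Peregrine's solution of the nonlinear Schr\"odinger equation \cite{Peregrine}.

In two space dimensions, a natural integrable setting is the Davey-Stewartson I (DSI) equation \cite{DS}. Ohta and Yang \cite{OY} derived its rational solutions and found rogue waves with straight and parabolic crests. Rao, Fokas and He \cite{RFH} obtained localized rogue waves on a background of dark solitons. Yang and Yang \cite{YY24} discovered that one large real parameter produces curved crests, some of them closed, which follow the real zeros of a polynomial in two variables. In \cite{YY25}, which is the closest work to ours, they allowed several large parameters. They showed that the rogue wave is spatially bounded under two hypotheses: the order-index vector consists of pairs $(2n,2n+1)$, and the real zero set of the polynomial is neither empty nor a set of isolated points.

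Several matters were left open there. The second hypothesis had to be checked example by example, and it was asked whether the zero set can be empty. The first hypothesis was stated to be necessary for a bounded zero set, but the argument given proves only sufficiency. The converse requires real roots of a Wronskian-Hermite polynomial to survive a perturbation, which is unclear when they have even multiplicity. Such roots do occur at the origin, and Veselov's conjecture that there are no other multiple roots \cite{FHV} is known only in special cases \cite{WZ}. The results were also restricted to large real parameters. Lastly, all parts of those rogue waves peak together, and it was asked whether they can peak one after another.

In this paper, we take up these questions. We show that the zero set is never empty, that the first hypothesis is necessary, and that it implies the second one for all but at most one value of the last parameter (Theorem~\ref{T1}). Next, we show that the same index condition decides spatial localization for parameters of any size (Theorem~\ref{T2}). We then build solutions in which any number of rogue rings peak at prescribed times (Theorem~\ref{T3}).

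Our main tool is a concavity identity for the complex roots of the polynomial, which is a tau function of the Kadomtsev-Petviashvili II (KP-II) equation. The study of such roots goes back to Krichever \cite{Krichever}. It is folklore that real rational solutions of KP-II are singular, and the identity can be read as a quantitative form of that statement. We also use Sato's description of tau functions by subspaces \cite{Sato} and Sturm's count of zeros for the heat equation \cite{Sturm,PS}.

\section{Preliminaries}

With the normalization of \cite{YY25}, the DSI equation reads
\begin{equation}
\ii A_t=A_{xx}+A_{yy}+(|A|^2-2Q)A,\qquad Q_{xx}-Q_{yy}=(|A|^2)_{xx}.
\end{equation}
An order-index vector is a vector $\Lambda=(n_1,\dots,n_N)$ of integers $0<n_1<\dots<n_N$. Let $[\varepsilon^n]$ denote the coefficient of $\varepsilon^n$. The higher-order rational solutions are
\begin{equation}\label{sol}
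A=\sqrt2\,\frac{\tau_1}{\tau_0},\qquad Q=1-2(\log\tau_0)_{xx},\qquad
\tau_k=\det_{1\le i,j\le N}\Big(\sum_{l\ge0}4^{-l}\,b_{il}(k)\,\overline{b_{jl}(-k)}\Big),
\end{equation}
where
\begin{equation}\label{bil}
b_{il}(k)=[\varepsilon^{n_i}]\Big(2\tanh\frac{\varepsilon}{2}\Big)^{l}
\exp\Big(x(\cosh\varepsilon-1)+y\sinh\varepsilon-\ii t\sinh2\varepsilon+k\varepsilon+\sum_{j=1}^{n_i}a_{i,j}\varepsilon^j\Big)
\end{equation}
and the internal parameters $a_{i,j}$ are arbitrary complex numbers. This is Theorem~1 of \cite{OY} with all spectral parameters equal to $1$. To see this, expand the kernel of that theorem as
\begin{equation*}
\frac{1}{e^{\varepsilon}+e^{\varepsilon'}}=\frac{2}{(1+e^{\varepsilon})(1+e^{\varepsilon'})}\sum_{l\ge0}\tanh^l\frac{\varepsilon}{2}\,\tanh^l\frac{\varepsilon'}{2},
\end{equation*}
and absorb the prefactor into the free constants. If $a_{i,j}=a_j$ does not depend on $i$, we call the solution \emph{standard}. The standard solutions are those studied in \cite{YY24,YY25}.

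By a \emph{line rogue wave} we mean a nonconstant solution that is independent of $x$ and tends to $\sqrt2$ as $y^2+t^2\to\infty$. The basic example, with $\Lambda=(1)$, is the Peregrine wave
\begin{equation}\label{Per}
A_{\rm P}(y,t)=\sqrt2\Big(1+\frac{16\ii t-4}{4y^2+16t^2+1}\Big).
\end{equation}

The large-parameter regime of \cite{YY25} consists of the standard solutions with
\begin{equation}\label{regime}
a_1=0,\qquad a_2\ \text{fixed},\qquad a_j=\kappa_{j-2}R^j\quad(3\le j\le n_N),\qquad R\to\infty,
\end{equation}
where the $\kappa_j$ are real. It is governed by the polynomial
\begin{equation}\label{PL}
\mathcal P_\Lambda(z)=\det_{1\le i,j\le N}H_{n_i-j+1}(z),\qquad
H_n(z)=[\varepsilon^n]\exp\Big(z_2\varepsilon+z_1\varepsilon^2+\sum_{j\ge1}\kappa_j\varepsilon^{j+2}\Big),
\end{equation}
in the variable $z=(z_1,z_2)=(x/2R^2,\,y/R)$. We call the set of real zeros of such a polynomial its \emph{root set}. The degenerate root curves of \cite{YY25} are the finite root sets. We call $\Lambda$ \emph{paired} if it is a concatenation of pairs $(2n,2n+1)$.

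For integers $0\le\nu_1<\dots<\nu_N$, put $|\nu|=\sum\nu_i-N(N-1)/2$, and let $W_\nu(z)$ be the determinant (\ref{PL}) with $\Lambda$ replaced by $\nu$ and all $\kappa_j=0$. This is a Wronskian-Hermite polynomial. If $z_1$ has weight $2$ and $z_2$ has weight $1$, then $W_\nu$ is homogeneous of weight $|\nu|$, and its coefficient of $z_2^{|\nu|}$ is $\prod_{i<j}(\nu_j-\nu_i)/\prod_i\nu_i!>0$. We call $W_\nu$ \emph{definite} if it is positive at every real $z\ne0$. We use the following result, which Yang and Yang \cite[Sec.~III\,B]{YY25} deduced from a theorem of Adler \cite{Adler}:
\begin{equation}\label{fact}
W_\Lambda\ \text{is definite if and only if}\ \Lambda\ \text{is paired.}
\end{equation}
If $\nu$ begins with $0,1,\dots,r-1$, then deleting these entries and subtracting $r$ from the others does not change $W_\nu$. Hence, for even $N$, a definite $W_\nu$ requires $\nu$ to be a union of pairs $\{2n,2n+1\}$ with $n\ge0$.

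\section{Classification of spatially-bounded rogue waves}

We first make the terms precise for the regime (\ref{regime}). An arc in the $z$ plane is a \emph{rogue crest} if the following holds for each of its subarcs. Every sequence $R\to\infty$ has a subsequence, with points $(x_R,y_R)$, such that $(x_R/2R^2,y_R/R)$ tends to a point of the subarc and $A(x_R+x,y_R+y,t)$ tends locally uniformly to a line rogue wave. The solution \emph{exhibits a spatially-bounded rogue wave} if it has a rogue crest and there is a constant $C$ such that $A\to\sqrt2$ uniformly for $|x|+y^2\ge CR^2$ and bounded $t$.

\begin{thm}\label{T1}
Consider the regime (\ref{regime}), with any $\Lambda$ and any real $\kappa_j$.
\begin{enumerate}
\item[(a)] The root set of $\mathcal P_\Lambda$ is not empty, and the rogue crests are exactly the arcs in it.
\item[(b)] If $\Lambda$ is not paired, the root set contains an unbounded curve. Thus a rogue wave always appears, and it is never spatially bounded.
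\item[(c)] If $\Lambda$ is paired, then for each choice of $\kappa_1,\dots,\kappa_{n_N-3}$ the root set is finite for at most one value of $\kappa_{n_N-2}$. For every other value, the solution exhibits a spatially-bounded rogue wave.
\item[(d)] If $\Lambda=(2n,2n+1)$, the root set has at most $n$ connected components. It is finite if and only if every real zero of $H_{2n+1}$ has odd multiplicity in $z_2$.
\end{enumerate}
\end{thm}

At crest points where $\partial\mathcal P_\Lambda/\partial z_2\neq0$, the limiting wave is known to be the Peregrine wave \cite{YY24,YY25}. Part (a) does not need this condition, so it also covers repeated factors of $\mathcal P_\Lambda$.

Our second theorem concerns a single solution, standard or not, and involves no limit in the parameters.

\begin{thm}\label{T2}
Let $A$ be a solution (\ref{sol}).
\begin{enumerate}
\item[(a)] Let $\Lambda$ be paired and the $a_{i,j}$ complex. Take any $R\ge1$ with $|a_{i,j}|\le R^j$ for all $i,j$. Then, with a constant $C$ that depends only on $\Lambda$,
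\begin{equation}\label{decay}
|A(x,y,t)-\sqrt2|\le C\,\frac{R+|t|}{|x|+y^2}\qquad\text{whenever}\quad |x|+y^2\ge C(R+|t|)^2 .
\end{equation}
\item[(b)] Let $\Lambda$ be not paired and the $a_{i,j}$ real. Then there are points $(x_n,y_n)\to\infty$ such that $A(x_n+x,y_n+y,t)$ tends locally uniformly to a line rogue wave.
\end{enumerate}
In particular, a solution with real parameters tends to $\sqrt2$ at spatial infinity for every $t$ if and only if $\Lambda$ is paired.
\end{thm}

\subsection{Illustrations of Theorem~\ref{T1}}

\textbf{Example 1.} For $\Lambda=(2,3)$ we have
\begin{equation}\label{ring}
\mathcal P_\Lambda=z_1^2+\tfrac1{12}z_2^4-\kappa_1z_2 .
\end{equation}
The root set is the ring of \cite{YY24} when $\kappa_1\neq0$, and a point when $\kappa_1=0$. So the exception in part (c) cannot be removed.

\textbf{Example 2.} Let $\Lambda$ be any paired vector. Suppose that $a_j=0$ for all odd $j<n_N$, while the even parameters in (\ref{regime}) are arbitrary. Reversing the sign of $\kappa_{n_N-2}$ then reflects the root set in the $z_1$ axis. By part (c), the exceptional value can only be zero. Hence \emph{all these solutions with $\kappa_{n_N-2}\ne0$ exhibit spatially-bounded rogue waves}. In particular, every paired vector produces such waves.

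\textbf{Example 3.} Let $\Lambda=(4,5)$ and $\kappa_1=0$. By Example~2, only $\kappa_3=0$ is in doubt. In that case
\begin{equation*}
H_5=z_2\big(\tfrac1{120}z_2^4+\tfrac16z_1z_2^2+\tfrac12z_1^2+\kappa_2\big).
\end{equation*}
If $\kappa_2\le0$, the zeros $(\pm\sqrt{-2\kappa_2},0)$ have multiplicity $3$ or $5$, and Lemma~\ref{Lsturm} of the appendix leaves room for no other multiple zero. If $\kappa_2>0$, the multiple zeros required by that lemma lie off the axis $z_2=0$, so they are double by symmetry. By part (d), a bounded rogue wave appears exactly when $(\kappa_2,\kappa_3)$ is off the half-line $\kappa_3=0$, $\kappa_2\le0$. The degenerate example of \cite{YY25} is the point $\kappa_2=-1$ of this half-line.

\textbf{Example 4.} For $\Lambda=(1,3,5)$, the leading part $W_\Lambda=z_2^6/45$ does not change sign, so it alone cannot decide whether $\mathcal P_\Lambda$ has real zeros far away. Part (b) says that it must. Indeed, $\mathcal P_\Lambda=z_2^6/45-\kappa_1z_2^3/3+\kappa_3z_2-\kappa_1^2$ is nonpositive at $z_2=0$, so its root set contains a line.

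\subsection{Proof of Theorems~\ref{T1} and \ref{T2}}

We first write the solution as a function of a moving subspace. We then study root sets, and finally return from root sets to the exact solution. Theorem~\ref{T1}(d) is proved in the appendix.

\subsubsection{The solution as a function of a subspace}

We work with $N$-dimensional subspaces of the polynomials in $w$ of degree at most $n_N$. They form a compact Grassmann manifold. A subspace is \emph{real} if it has a basis of real polynomials. To the solution (\ref{sol}) we attach
\begin{equation}\label{phi}
V=\spn\{\phi_1,\dots,\phi_N\},\qquad
\phi_i(w)=[\varepsilon^{n_i}]\exp\Big(2w\tanh\frac\varepsilon2+\sum_ja_{i,j}\varepsilon^j\Big)=\frac{w^{n_i}}{n_i!}+\cdots .
\end{equation}
The lower coefficients of $\phi_i$ depend triangularly on $a_{i,1},\dots,a_{i,n_i}$ and can be prescribed at will. So every subspace with a basis of degrees $n_1,\dots,n_N$ arises from a solution.

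Let $D=d/dw$, and define the finite series
\begin{equation}
K=2\operatorname{artanh}(D/2),\qquad G(x,y,t)=\exp\big(x(\cosh K-1)+y\sinh K-\ii t\sinh2K\big).
\end{equation}
On the generating function in (\ref{phi}), $D$ and $K$ act as multiplication by $2\tanh(\varepsilon/2)$ and by $\varepsilon$. Hence $b_{il}(k)=(D^le^{kK}G\phi_i)(0)$. Introduce the Pl\"ucker coordinates $p_\nu(V)=\det[(D^{\nu_j}\phi_i)(0)]$, with the convention that an operator applied to a subspace is applied to its basis. The Cauchy-Binet formula gives
\begin{equation}\label{calA}
A(x,y,t)=\mathcal A\big(G(x,y,t)V\big),\qquad
\mathcal A(V)=\sqrt2\;\frac{\sum_\nu4^{-|\nu|}\,p_\nu(e^{K}V)\,\overline{p_\nu(e^{-K}V)}}{\sum_\nu4^{-|\nu|}\,|p_\nu(V)|^2}.
\end{equation}
This is the Laplace expansion used in \cite{YY24,YY25}. What matters for us is that $\mathcal A$ does not depend on the basis and is smooth on the whole Grassmann manifold. Convergence of subspaces therefore implies locally uniform convergence of solutions and their derivatives.

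Write $p_0$ and $p_1$ for the coordinates with $|\nu|=0$ and $|\nu|=1$, and set
\begin{equation}
q(V)=\frac{p_1}{p_0},\qquad \sigma(V)=\min_{|\nu|>0,\ p_\nu\ne0}\Big|\frac{p_0}{p_\nu}\Big|^{1/|\nu|}.
\end{equation}
The function $\sigma$ is continuous with values in $[0,\infty]$. It vanishes exactly where $p_0=0$, and it is infinite only at $V_*=\spn\{1,w,\dots,w^{N-1}\}$. Since $e^{\pm K}=1\pm D+\cdots$, the coordinate $p_0(e^{\pm K}V)$ equals $p_0\pm p_1$ plus a combination of the $p_\nu$ with $|\nu|\ge2$. The other coordinates of $e^{\pm K}V$ do not involve $p_0$. Thus
\begin{equation}\label{expand}
\mathcal A(V)=\sqrt2\,\big(1+2\ii\im q(V)\big)+O\big(\sigma(V)^{-2}\big),\qquad |q(V)|\le\sigma(V)^{-1},\qquad\text{for }\sigma(V)\ge1 .
\end{equation}

Next, let $(\delta_L\phi)(w)=\phi(Lw)$ and $E(z)=\exp(z_1D^2+z_2D)$. Then $\sigma(\delta_LV)=\sigma(V)/L$ and $q(\delta_LV)=Lq(V)$. Also $\delta_LD\delta_L^{-1}=D/L$, so for bounded $z$, $L\ge1$ and $|t|\le L$,
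\begin{equation}\label{scale}
\delta_L\,G(2L^2z_1,Lz_2,t)\,\delta_L^{-1}=E(z_1,\,z_2-2\ii t/L)+O(L^{-2}).
\end{equation}
For a subspace $U$, we define the polynomial $P_U(z)=p_0(E(z)U)$, which is determined up to a constant factor. The subspace $U_\nu=\spn\{w^{\nu_i}/\nu_i!\}$ gives $W_\nu$. In the regime (\ref{regime}), replacing $\varepsilon$ by $\varepsilon/R$ in (\ref{phi}) gives
\begin{equation}\label{limU}
R^{-n_i}\delta_R\phi_i=H_{n_i}(0,w)+O(R^{-2}).
\end{equation}
Hence $\delta_RV\to U=\spn\{H_{n_i}(0,w)\}$, and $P_U=\mathcal P_\Lambda$.

\begin{lem}\label{Lback}
Suppose that $L\to\infty$, $\delta_LV_L\to U$, $(x/2L^2,y/L)\to z$ and $t/L\to0$. If $P_U(z)\ne0$, then $\mathcal A(G(x,y,t)V_L)\to\sqrt2$.
\end{lem}

\begin{proof}
By (\ref{scale}), $\sigma(GV_L)/L\to\sigma(E(z)U)>0$. Now apply (\ref{expand}).
\end{proof}

We can now prove Theorem~\ref{T2}(a). Put $\rho=(|x|+y^2)^{1/2}$ and $z=(x/2\rho^2,y/\rho)$. This point lies on the compact curve $2|z_1|+z_2^2=1$, where $W_\Lambda>0$ by (\ref{fact}). By (\ref{phi}) and (\ref{scale}), the subspace $\delta_\rho GV$ is within $O((R+|t|)/\rho)$ of $E(z)U_\Lambda$, which is real and has $p_0\ne0$. So, once $\rho/(R+|t|)$ is large enough, we have $\sigma(GV)^{-1}=O(1/\rho)$ and $\im q(GV)=O((R+|t|)/\rho^2)$. Equation (\ref{expand}) then gives (\ref{decay}).

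\subsubsection{Concavity of the roots}

Let $U\ne V_*$ be real. Let $\mu$ list the $N$ distinct degrees of its nonzero elements. For $c\in\mathbb R\times\mathbb C$, let $\nu(c)$ list the $N$ distinct orders of vanishing at $w=0$ of the nonzero elements of $E(c)U$. By the Cauchy-Binet formula,
\begin{equation}\label{CB}
P_U(c+z)=\sum_\nu p_\nu(E(c)U)\,W_\nu(z).
\end{equation}
Only terms with $\nu(c)\le\nu\le\mu$ entrywise occur, and the two extreme terms are nonzero. Hence, with nonzero constants $\gamma_\infty$ and $\gamma_c$,
\begin{align}
\ell^{-|\mu|}P_U(\ell^2z_1,\ell z_2)&\to\gamma_\infty W_\mu(z)&&(\ell\to\infty),\label{down}\\
\ell^{-|\nu(c)|}P_U(c_1+\ell^2z_1,c_2+\ell z_2)&\to\gamma_cW_{\nu(c)}(z)&&(\ell\to0).\label{up}
\end{align}
In particular, $P_U$ has degree $\beta=|\mu|>0$ in $z_2$, and its two highest coefficients do not depend on $z_1$. Let $\xi_1(z_1),\dots,\xi_\beta(z_1)$ be its complex roots in $z_2$, and define the continuous function
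\begin{equation}
h(z_1)=\sum_{j=1}^\beta|\im\xi_j(z_1)|.
\end{equation}

\begin{lem}\label{Lconc}
On any open interval of $z_1$ over which $P_U$ has no real zero,
\begin{equation}\label{conc}
h''(z_1)=-\frac2\pi\int_{-\infty}^{\infty}\Big(\frac{\partial^2\log|P_U|}{\partial z_2^2}\Big)^2dz_2<0 .
\end{equation}
Consequently, the root set of $P_U$ is not empty.
\end{lem}

\begin{proof}
The function $p_0(e^{z_3D^3}E(z)U)$ is a Wronskian in $z_2$ of solutions of $\partial_1f=\partial_2^2f$ and $\partial_3f=\partial_2^3f$, where $\partial_j=\partial/\partial z_j$. Such Wronskians satisfy the bilinear KP-II equation \cite{FN}. For the logarithm $F$ of the modulus, that equation is
\begin{equation}\label{KP}
\partial_2^4F+6(\partial_2^2F)^2+3\,\partial_1^2F-4\,\partial_2\partial_3F=0 .
\end{equation}
Set $z_3=0$. The Wronskian has weight at most $\beta$ when $z_3$ is given weight $3$. So, as $|z_2|\to\infty$, we have $\partial_2^3F,\ \partial_3F=O(z_2^{-3})$ and $\partial_1F,\ \partial_1^2F=O(z_2^{-2})$, locally uniformly in $z_1$. Integration of (\ref{KP}) gives
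\begin{equation*}
\int\partial_1^2F\,dz_2=-2\int(\partial_2^2F)^2dz_2 .
\end{equation*}
On the other hand, $\int_{-X}^X\log|s-\xi|\,ds=2X\log X-2X+\pi|\im\xi|+o(1)$ as $X\to\infty$. Summing over the roots, we get, for any fixed $z_1^0$ in the interval,
\begin{equation*}
\int\big[F(z_1,z_2)-F(z_1^0,z_2)\big]dz_2=\pi\big[h(z_1)-h(z_1^0)\big].
\end{equation*}
Differentiating twice proves the identity (\ref{conc}). The inequality is strict because $\beta>0$. If the root set were empty, $h$ would be nonnegative and strictly concave on the whole line, which is impossible.
\end{proof}

The identity also prevents real zeros from appearing in a limit.

\begin{lem}\label{Llim}
Let polynomials $P_n=P_{U_n}$, with $U_n\neq V_*$ real, converge coefficientwise to $P_U$. Suppose that they have no real zero over a bounded open interval $J$ of $z_1$, and that the oscillation of their functions $h_n$ on $J$ stays bounded. Then $P_U(z_1,\cdot)$ has no real zero for almost every $z_1\in J$.
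\end{lem}

\begin{proof}
The $h_n$ are concave with bounded oscillation. So on each compact subinterval of $J$, the derivatives $h_n'$ and the integrals $\int|h_n''|\,dz_1$ stay bounded. By (\ref{conc}) and Fatou's lemma, $\partial_2^2\log|P_U|$ is square integrable in $z_2$ for almost every $z_1\in J$. A real zero, of any multiplicity, would give this function a double pole.
\end{proof}

\begin{lem}\label{Ldef}
The root set of $P_U$ is bounded if and only if $W_\mu$ is definite. If the root set is finite, then $W_{\nu(c)}$ is definite for every real $c$.
\end{lem}

\begin{proof}
A definite $W_\mu$ dominates the terms of lower weight at infinity, so the root set is then bounded. Conversely, suppose that the root set is bounded. The left side of (\ref{down}) is the polynomial of $\delta_\ell U$. For large $\ell$ it has no real zero over $1<|z_1|<2$. Its complex roots stay bounded there, because the limit has the same degree in $z_2$. Lemma~\ref{Llim} and homogeneity show that $W_\mu$ has no real zero with $z_1\ne0$. Since $W_\mu(0,z_2)$ is a positive multiple of $z_2^\beta$, it follows that $W_\mu$ is definite.

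Now suppose that the root set is finite, and let $c$ be real. By (\ref{up}), a complex root $\xi$ of $P_U(c_1,\cdot)$ has multiplicity $|\nu(c_1,\xi)|$. By (\ref{up}) and Hurwitz's theorem, that many roots of $P_U(c_1\pm\ell^2,\cdot)$ lie within $O(\ell)$ of $\xi$. Hence $h(c_1+s)-h(c_1)=O(|s|^{1/2})$. The left side of (\ref{up}) is the polynomial of $\delta_\ell E(c)U$, and its $h$-function is $h(c_1+\ell^2z_1)/\ell$. This has bounded oscillation on $1<|z_1|<2$, where there is no real zero for small $\ell$. We conclude by Lemma~\ref{Llim} as before.
\end{proof}

By Lemma~\ref{Lconc}, the root set of $\mathcal P_\Lambda$ is never empty. By Lemma~\ref{Ldef} and (\ref{fact}), it is bounded exactly when $\Lambda$ is paired. A root set is a finite union of points and arcs. So it contains an arc if it is infinite, and an unbounded curve if it is unbounded.

\subsubsection{Uniqueness of the exceptional value}

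Let $\Lambda$ be paired, fix $\kappa_1,\dots,\kappa_{n_N-3}$, and write $\kappa=\kappa_{n_N-2}$. This parameter enters only $H_{n_N}$, as an additive constant. So the subspace $U_\kappa=\spn\{H_{n_i}(0,w)\}$ contains an $(N-1)$-dimensional subspace $U'$ that is independent of $\kappa$, and
\begin{equation}
\mathcal P_\Lambda=P_\kappa=B_0+\kappa B_1 ,
\end{equation}
where $B_1$ is the Wronskian of $H_{n_1},\dots,H_{n_{N-1}},1$. The degree of $B_1$ in $z_2$ is $|\Lambda|-n_N$. This is odd, since $|\Lambda|$ is even and $n_N$ is odd. Hence $B_1$ takes both signs, and
\begin{equation*}
I=\{\kappa:\ P_\kappa\ge0\ \text{on}\ \mathbb R^2\}
\end{equation*}
is a compact interval, possibly empty. Since $W_\Lambda$ is definite, $P_\kappa>0$ outside a compact set that can be chosen uniformly for bounded $\kappa$. If the root set of $P_\kappa$ is finite, its complement is connected, and so $\kappa\in I$.

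Suppose that two values of $\kappa$ give finite root sets. Then $I=[\kappa_-,\kappa_+]$ with $\kappa_-<\kappa_+$, and $B_0$ and $B_1$ have only finitely many common real zeros. For $\kappa_-<\kappa<\kappa_+$, the root set consists of exactly these common zeros. Let $\kappa\to\kappa_+$, and apply Lemma~\ref{Llim} on intervals that avoid their $z_1$ coordinates. It follows that the root set of $P_{\kappa_+}$ contains no arc, so it is finite too.

Fix a real point $c$. By Lemma~\ref{Ldef} and the remark after (\ref{fact}), the set $\nu(c)$ of $U_\kappa$ is a union of pairs $\{2n,2n+1\}$ for each $\kappa\in(\kappa_-,\kappa_+]$. But $N-1$ of its elements are the orders of vanishing in $E(c)U'$, which do not depend on $\kappa$. The remaining element must be the partner of the only unmatched one. Thus \emph{$\nu(c)$ is the same for all $\kappa\in(\kappa_-,\kappa_+]$}.

The coefficients in (\ref{CB}) are affine in $\kappa$, so those that vanish on this interval vanish identically. Therefore, at each root $c$ of $P_{\kappa_+}$ and for all real $\kappa$,
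\begin{equation*}
P_\kappa(c+z)=\gamma_c(\kappa)\,W_{\nu(c)}(z)+\text{terms of higher weight},
\end{equation*}
where $W_{\nu(c)}$ is definite and $\gamma_c(\kappa_+)>0$. So $P_\kappa\ge0$ in a fixed neighborhood of $c$ for all $\kappa$ near $\kappa_+$. Outside these finitely many neighborhoods, $P_\kappa>0$ for $\kappa$ near $\kappa_+$ by compactness. Hence $I$ extends beyond $\kappa_+$, a contradiction. This shows that at most one value of $\kappa$ gives a finite root set.

\subsubsection{From root sets to rogue crests}

\begin{lem}\label{Lcrest}
Let $V_R$ be real subspaces with $\delta_RV_R\to U$ along a sequence $R\to\infty$, and let $\Gamma$ be an arc in the root set of $P_U$. Along a subsequence, there are points $(x_R,y_R)$ such that $(x_R/2R^2,y_R/R)$ tends to a point of $\Gamma$ and $G(x_R,y_R,0)V_R\to Y$, where $Y\ne V_*$ and $G(x,0,0)Y=Y$ for all $x$. Moreover, $\mathcal A(G(x,y,t)Y)$ is a line rogue wave.
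\end{lem}

\begin{proof}
The root set contains no vertical segment. After shrinking $\Gamma$, we may thus choose a compact rectangle $J\times J'$ that meets the root set exactly in $\Gamma$, where $\Gamma$ is the graph of a continuous function $g$ from $J$ to the interior of $J'$. For $x\in2R^2J$, let $y(x)$ be the smallest minimizer of $\sigma(G(x,y,0)V_R)$ over $y\in RJ'$. Put
\begin{equation*}
Y(x)=G(x,y(x),0)V_R,\qquad r(x)=\max\{1,\sigma(Y(x))\},\qquad Z(x)=\delta_{r(x)}Y(x).
\end{equation*}
By (\ref{scale}), $R^{-1}\sigma(G(2R^2z_1,Rz_2,0)V_R)$ tends to $\sigma(E(z)U)$ uniformly on the rectangle, and the limit vanishes exactly on $\Gamma$. Hence $r(x)/R\to0$ and $y(x)/R-g(x/2R^2)\to0$, uniformly in $x$.

We next find a point near which these quantities vary slowly. The functions $y(x)/R$, $r(x)/R$ and the entries of the orthogonal projector onto $Z(x)$ are bounded, and they are semialgebraic in $(x,R,V_R)$. By uniform finiteness in semialgebraic families \cite[Chap.~3]{vdD}, the number of their intervals of monotonicity in $x$ is bounded independently of $R$. So their total variations are bounded too. For a function of total variation $M$, the points at which some difference quotient exceeds $\lambda$ in modulus form a set of measure $O(M/\lambda)$, by the maximal inequality \cite[Theorem~7.4]{Rudin}. Take $\lambda$ to be a large constant times $R^{-2}$. We obtain a point $x_R$ in the middle half of $2R^2J$ such that, whenever $x_R+u\in2R^2J$,
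\begin{equation}\label{slow}
|y(x_R+u)-y(x_R)|+|r(x_R+u)-r(x_R)|\le\frac{C|u|}{R},\qquad
\operatorname{dist}\big(Z(x_R+u),Z(x_R)\big)\le\frac{C|u|}{R^2}.
\end{equation}
Write $y_R=y(x_R)$ and $r=r(x_R)$. Pass to a subsequence along which $x_R/2R^2$ converges, $Z(x_R)\to Z$, and $r\to r_\infty\in[1,\infty]$. For fixed real $s$, take $u=2sr^2=o(R^2)$. Then
\begin{equation}\label{step}
Z(x_R+u)=\delta_{r'/r}\,\big[\delta_rG(u,v,0)\delta_r^{-1}\big]\,Z(x_R),
\end{equation}
where $r'=r(x_R+u)$ and $v=y(x_R+u)-y_R$. By (\ref{slow}), $r'/r\to1$ and $v/r\to0$, and the left side of (\ref{step}) tends to $Z$.

Suppose that $r_\infty=\infty$. Then (\ref{scale}) and (\ref{step}) give $E(s,0)Z=Z$ for all $s$. Also $\sigma(Z)=1$, so $Z\ne V_*$. For fixed $z_2$ and large $R$, the point $y_R+rz_2$ lies in $RJ'$, and the minimizing property of $y_R$ gives $\sigma(G(0,rz_2,0)Y(x_R))\ge r$. In the limit, $\sigma(E(0,z_2)Z)\ge1$. Thus $P_Z$ has no real zero, which contradicts Lemma~\ref{Lconc}.

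So $r_\infty<\infty$, and $Y(x_R)\to Y=\delta_{r_\infty}^{-1}Z$. Since $\sigma(Y)\le r_\infty$, we have $Y\ne V_*$. Equation (\ref{step}) gives $G(2sr_\infty^2,0,0)Y=Y$ for all $s$. The solution $\mathcal A(GY)$ is therefore independent of $x$.

Finally, let $\mu$ list the degrees in $Y$, and let $\omega=y-2\ii t\to\infty$. By (\ref{scale}), $\delta_{|\omega|}G(0,y,t)Y$ approaches $e^{\theta D}U_\mu$ with $\theta=\omega/|\omega|$. The latter subspace has $p_0=W_\mu(0,\theta)\ne0$ and $q=|\mu|/\theta$. So (\ref{expand}) gives
\begin{equation*}
\mathcal A(GY)=\sqrt2\,\big(1+2\ii|\mu|\im\omega^{-1}\big)+o(|\omega|^{-1}).
\end{equation*}
This tends to $\sqrt2$, and it is not constant because $|\mu|>0$.
\end{proof}

In the regime (\ref{regime}) we have $V=e^{a_2K^2}V_R$, where $V_R$ is real and $\delta_RV_R\to U$ with $P_U=\mathcal P_\Lambda$. The limit $Y$ in Lemma~\ref{Lcrest} is invariant under $\cosh K-1$. It is then also invariant under $K^2$, which is a power series in $\cosh K-1$. Hence $e^{a_2K^2}Y=Y$, and every arc of the root set is a rogue crest. By Lemma~\ref{Lback}, there are no other rogue crests. Together with the results on root sets above, this proves Theorem~\ref{T1}(a) and (b). Theorem~\ref{T1}(c) follows as well, since (\ref{decay}) holds with $R$ replaced by a constant multiple of $R$.

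For Theorem~\ref{T2}(b), take $V_R=V$, so that $\delta_RV\to U_\Lambda$. By (\ref{fact}) and homogeneity, the root set of $W_\Lambda$ contains a compact arc that avoids the origin. Lemma~\ref{Lcrest} applied to this arc gives the required points. $\Box$

\section{Sequential rogue waves}

We now turn to the question of \cite{YY25} on rogue waves whose parts appear at different times.

\subsection{Rogue rings at prescribed times}

The next theorem superposes any number of solutions with $\Lambda=(2,3)$ within a single $2\times2$ determinant, whose two rows have independent parameters.

\begin{thm}\label{T3}
Let $A_1,\dots,A_m$ be solutions (\ref{sol}) with $\Lambda=(2,3)$ and arbitrary complex parameters. Let $c^1,\dots,c^m$ be distinct points of $\mathbb R^2$, and put $(x_j,y_j)=(2L^2c^j_1,Lc^j_2)$. For all large $L$ there is a solution $A^L$ of the form (\ref{sol}) with $\Lambda=(2m,2m+1)$ such that, for every $T>0$,
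\begin{equation}\label{super}
\lim_{L\to\infty}\ \sup_{(x,y)\in\mathbb R^2,\ |t|\le T}\Big|A^L(x,y,t)-\sqrt2-\sum_{j=1}^m\big[A_j(x-x_j,y-y_j,t)-\sqrt2\,\big]\Big|=0 .
\end{equation}
Its subspace is found by solving $2m$ linear equations.
\end{thm}

For instance, let $A_j$ be the ring of Example~1 with $a_3=R_j^3$, delayed by a time $t_j$. The delay replaces its subspace $V$ by $G(0,0,-t_j)V$, so $A_j$ is still of the form (\ref{sol}). Then $A^L$ shows $m$ rogue rings with their attached lumps, and nothing else. The $j$th ring has size parameter $R_j$ and peaks at time $t_j$. The sizes, the times and the points $c^j$ can all be chosen independently.

\begin{proof}
We first construct the large-scale limit. Let $U$ consist of the polynomials $\phi$ of degree at most $2m+1$ such that every $E(c^j)\phi$ vanishes to order at least two at $w=0$. These are $2m$ real linear conditions, so $\dim U\ge2$. By Lemma~\ref{Lsturm}, a nonzero real $\phi\in U$ has degree at least $2m$. Hence $U$ is two-dimensional with degrees $(2m,2m+1)$, and the conditions are independent. The same lemma shows that $(E(z)\phi)(0)$ has multiplicity $2$ or $3$ at each $c^j$ and no other real multiple zero. Thus $\nu(c^j)=(2,3)$, and the root set of $P_U$ is exactly $\{c^1,\dots,c^m\}$.

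Write $\psi_k$ for the coefficient of $w^k$ in a polynomial $\psi$. The subspace $V_j$ of $A_j$ consists of the polynomials of degree at most $3$ with
\begin{equation}\label{rel}
(\psi_0,\psi_1)^{\top}=M_j\,(\psi_2,\psi_3)^{\top},
\end{equation}
for some $2\times2$ matrix $M_j$. Let $G_j=G(x_j,y_j,0)$, and define
\begin{equation}
V^L=\{\phi:\ \deg\phi\le2m+1,\ \text{and}\ \psi=G_j\phi\ \text{satisfies (\ref{rel}) for}\ j=1,\dots,m\}.
\end{equation}
For $\delta_L\psi$, relation (\ref{rel}) holds with a matrix of size $O(1/L)$. So by (\ref{scale}), the conditions on $\delta_L\phi$ converge to the independent conditions that define $U$. Hence, for large $L$, the space $V^L$ is two-dimensional with degrees $(2m,2m+1)$, and $\delta_LV^L\to U$. Let $A^L$ be its solution.

Since $\delta_LG_jV^L\to E(c^j)U$ and $\nu(c^j)=(2,3)$, the space $\delta_LG_jV^L$ has a bounded basis with $(\psi_2,\psi_3)=(1,0)$ and $(0,1)$. Undoing the dilation, we get a basis $\psi^{(2)},\psi^{(3)}$ of $G_jV^L$ with the same normalization and with
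\begin{equation*}
\psi^{(d)}_k=O(L^{d-k})\qquad(d=2,3,\ \ k\ge4).
\end{equation*}
Its coefficients with $k=0,1$ are fixed by (\ref{rel}). It follows that
\begin{equation}\label{neck}
G_jV^L\to V_j,\qquad\text{and}\qquad \delta_\rho G_jV^L\to U_{(2,3)}\quad\text{if}\ \rho\to\infty\ \text{and}\ \rho/L\to0 .
\end{equation}

To prove (\ref{super}), take any sequence $L\to\infty$ and any points $(x,y,t)$ with $|t|\le T$. It suffices to show that the expression in (\ref{super}) tends to zero along a subsequence. Let $\rho$ be the smallest of the numbers $\rho_i=(|x-x_i|+|y-y_i|^2)^{1/2}$. We may assume that $\rho=\rho_j$ for a fixed $j$. By Theorem~\ref{T2}(a), the $i$th term of the sum tends to zero whenever $\rho_i\to\infty$, and this is so for all $i\ne j$. If $\rho$ stays bounded, the first limit in (\ref{neck}) finishes the argument.

If $\rho\to\infty$, we must show that $A^L\to\sqrt2$. Along a subsequence, one of three cases occurs.
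\begin{enumerate}
\item If $\rho/L\to0$, apply Lemma~\ref{Lback} at scale $\rho$ to $G_jV^L$. Here we use (\ref{neck}) and the definiteness of $W_{(2,3)}$.
\item If $\rho/L$ has a finite positive limit, apply it at scale $L$ to $V^L$. The limit point $z$ is none of the $c^i$, so $P_U(z)\neq0$.
\item If $\rho/L\to\infty$, apply it at scale $\rho$ to $V^L$. Here $\delta_\rho V^L=\delta_{\rho/L}\delta_LV^L\to U_{(2m,2m+1)}$, and $W_{(2m,2m+1)}$ is definite.
\end{enumerate}
In each case $A^L\to\sqrt2$.
\end{proof}

\subsection{Sequential appearance in a standard solution}

Sequential behavior also occurs among the standard solutions, for which the question was posed. Take
\begin{equation}
\Lambda=(2,3),\qquad a_1=a_2=0,\qquad a_3=R^3+\ii\eta R^2,
\end{equation}
with $\eta>0$ fixed. Let $c$ be a point of the ring $z_1^2+z_2^4/12=z_2$ with $c_2^3\ne3$, that is, other than its left and right ends. Put $Y_R=G(2R^2c_1,Rc_2,0)V$. Equations (\ref{limU}) and (\ref{ring}) hold with $\kappa_1=1+\ii\eta/R$. Together with (\ref{scale}), they show that $\delta_RY_R$ has bounded coordinates with
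\begin{equation*}
p_0=-\ii\eta c_2/R+O(R^{-2}),\qquad p_1=c_2^3/3-1+O(R^{-1}).
\end{equation*}
For $Y_R$ itself, therefore, $p_\nu/p_1\to0$ when $|\nu|\ge2$, and $p_0/p_1\to2\ii t_0$, where
\begin{equation}\label{t0}
t_0=\frac{3\eta c_2}{2(3-c_2^3)} .
\end{equation}
Thus $Y_R\to\spn\{1,\ w^2/2+2\ii t_0w\}$. Inserting this in (\ref{calA}) gives
\begin{equation}
A(2R^2c_1+x,\,Rc_2+y,\,t)\to A_{\rm P}(y,t-t_0).
\end{equation}
On the upper arc, $3^{1/3}<c_2\le12^{1/3}$, formula (\ref{t0}) gives $t_0\le-12^{1/3}\eta/6$. On the lower arc, $0\le c_2<3^{1/3}$, it gives $t_0\ge0$. So every point of the upper arc peaks before any point of the lower arc does, and the pause between them can be made as long as we wish.

\section{Summary and discussion}

We have classified the spatially-bounded rogue waves in the higher-order rational solutions of DSI with real parameters. When the parameters are large, such a wave appears if and only if the order-index vector is paired and the last parameter avoids an exceptional value, of which there is at most one. The root set is never empty, and unpaired vectors always give unbounded crests. The pairing condition also decides spatial localization for real parameters of any size. With complex parameters, any number of rogue rings can be made to peak at prescribed times.

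Two questions remain. For $N=2$, Theorem~\ref{T1}(d) says exactly when the exceptional value occurs. For $N\ge4$ we have proved its uniqueness, but we have no comparable test for its existence. We also do not know the largest number of rings that a paired vector with $N\ge4$ can produce.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Theorem~\ref{T1}(d). We start with the polynomial case of Sturm's classical theorem \cite{Sturm}, and include the short proof. Multiplicities always refer to the variable $z_2$.

\begin{lem}\label{Lsturm}
Let $\phi$ be a real polynomial of degree $d$, and let $e_c$ be the multiplicity of $f(z)=(E(z)\phi)(0)$ at $c\in\mathbb R^2$. Then
\begin{equation}
\sum_c\lfloor e_c/2\rfloor=\lfloor d/2\rfloor .
\end{equation}
\end{lem}

\begin{proof}
Up to scaling, $W_{(e)}(-1,\cdot)$ is the Hermite polynomial of degree $e$, so it has $e$ simple real roots. The roots of $W_{(e)}(1,\cdot)$ are these roots times $\ii$, so one of them is real for odd $e$ and none for even $e$. By (\ref{down}) with $N=1$, the number of real roots of $f(z_1,\cdot)$ falls by $2\lfloor d/2\rfloor$ as $z_1$ runs from $-\infty$ to $\infty$. All roots are simple for large $|z_1|$, so there are only finitely many multiple zeros. By (\ref{up}), the number of real roots near a multiple zero $c$ falls by $2\lfloor e_c/2\rfloor$ as $z_1$ passes $c_1$. It changes nowhere else.
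\end{proof}

Let $\Lambda=(2n,2n+1)$ and $f_\alpha=H_{2n}\cos\alpha+H_{2n+1}\sin\alpha$. A real point belongs to the root set exactly when it is a multiple zero of some $f_\alpha$. Let $\Gamma$ be a connected component of the root set, and let $S$ be the set of $\alpha$ for which $f_\alpha$ has a multiple zero on $\Gamma$. This set is nonempty, and it is closed because $\Gamma$ is compact.

The set $S$ is also open. Let $c\in\Gamma$ be a multiple zero of $f_\alpha$. Choose a small rectangle around $c$ that meets no other component, such that $f_\alpha$ has no zero on its top and bottom sides. If the rectangle is narrow enough, the proof of Lemma~\ref{Lsturm} shows that $f_\alpha$ has only simple zeros on the vertical sides, with more on the left than on the right. These properties persist for nearby $\alpha$, and they force a multiple zero inside the rectangle.

So $S$ contains every $\alpha$. In particular, each component of the root set contains a multiple zero of $H_{2n+1}$. By Lemma~\ref{Lsturm}, there are at most $n$ components.

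At a multiple zero $c$ of $H_{2n+1}$ with multiplicity $e$, we have $\nu(c)=(e-1,e)$, because $H_{2n}=\partial H_{2n+1}/\partial z_2$. By (\ref{fact}), $W_{\nu(c)}$ is definite exactly when $e$ is odd. If the root set is finite, Lemma~\ref{Ldef} therefore makes every such $e$ odd. Conversely, if every such $e$ is odd, then (\ref{CB}) shows that each such $c$ is an isolated point of the root set. Every component contains one of these points, so the root set is finite. $\Box$

\end{document}
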